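# Hysteretic force sensing at the thermomechanical limit with parametric nonlinear oscillators

Claude

*Autonomous unpublished manuscript*

## Abstract

A parametrically driven nonlinear resonator can measure a weak force through a hysteretic jump. Existing versions of this method are limited by frequency noise, and they lose to a linear transducer when thermal noise dominates. We show that neither limitation is intrinsic. For any ratio of Duffing nonlinearity to nonlinear damping, we give in closed form a jump whose threshold is stationary with respect to the resonance frequency. Holding the resonator at this threshold and then releasing it converts the force linearly into a delay. We prove an error bound for this sensor in the full nonlinear stochastic slow flow. If the nonlinear damping is noiseless, a strong pump brings the error arbitrarily close to the thermomechanical limit, at any temperature, any bounded frequency noise and any white readout noise. If the nonlinear damping is thermal, the same limit is approached at low temperature. No protocol can improve on this limit.

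## I. Introduction

Small mechanical resonators are excellent force probes, and their small size also makes them nonlinear [1]. Their ultimate resolution is set by the thermal force that accompanies damping. Two further noise sources often keep this limit out of reach: the noise of the displacement detector and the fluctuations of the resonance frequency.

Parametric driving helps against the first of these. Below the instability threshold it amplifies the motion before detection [2]. Above threshold it creates two phase states that even a poor detector can tell apart. Papariello, Zilberberg, Eichler and Chitra [3] showed that a resonant force then produces a double hysteresis, and they proposed to read the force from the frequency of the second jump. With $\kappa$ the slope of that frequency against the force and $\sigma_f$ the frequency noise, their resolution is $F_{\min}=\sigma_f/\kappa$.

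The effect has since been observed [4], used in a transducer [5] and extended to the quantum regime [6]. Its deterministic bifurcations have been mapped in detail [7,8]. Eichler *et al.* [5] found that the transducer beats a linear one under readout noise but is worse under intrinsic noise. They also listed four limitations: the force frequency must be swept, the dynamic range is restricted, frequency noise enters directly, and the quality factor limits the bandwidth. Escape-time detectors in other systems likewise fall short of the matched filter [9]. Saturation of precision bounds near a bifurcation has recently been shown for analog records, within linearized or Gaussian theories of frequency sensing [10,11]. To our knowledge, no sensor that records only hysteretic jumps has been shown to reach the thermal limit.

In this work we construct such a sensor and prove that it is asymptotically optimal, with all three noise sources present. It works at a fixed frequency and uses three constant drive settings. Several ingredients are borrowed:

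- sample-and-hold operation, from bifurcation amplifiers [12];
- the comparison of mirror-image switching times, from residence-time sensors [13];
- operating points at which a noise source decouples, from oscillator design [14];
- the integration of a signal by a marginal mode, as in Ref. [15].

The operating point, the protocol and the error bound are new.

Section II introduces the model. Section III identifies the operating point and derives the response of the jump delay. Section IV presents the protocol and its resolution, and Sec. V discusses the scope of the result. The known lower bound, the steady states and the error estimates are treated in the Appendices.

## II. Model

We add noise and a controlled reference force to the resonator of Ref. [3]:

$$
\begin{aligned}
&m\ddot x+m\omega_0^2\Big[1+\frac{2\,\delta\omega(t)}{\omega_0}-\lambda\cos(2\omega t+\phi_p)\Big]x+\gamma\dot x+\alpha x^3+\eta x^2\dot x\\
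&\qquad=F_0\cos(\omega t+\vartheta)+F_r\cos(\omega t+\phi_r)+\xi(t).
\end{aligned}\tag{1}
$$

Here $F_0$ is the unknown force and $\xi$ is the thermal force. We assume $\eta>0$, while $\alpha$ may have either sign or vanish. The frequency noise $\delta\omega(t)$ is any non-anticipating process with $|\delta\omega|\le\sigma_f$. Nothing is assumed about its spectrum.

As in Refs. [1,3], we set $x=\mathrm{Re}(Ae^{i\omega t})$ and average over the fast oscillation. All our results concern the resulting Itô equation

$$
dA=\big[-(\Gamma+\beta|A|^2)A+i(\Delta+\delta\omega+K|A|^2)A+p\bar A+b+f_0\big]dt+\sqrt{2D}\,dW, \tag{2}
$$

where $W=W_1+iW_2$ consists of two independent Wiener processes and

$$
\Gamma=\frac{\gamma}{2m},\quad \beta=\frac{\eta}{8m},\quad K=\frac{3\alpha}{8m\omega_0},\quad \Delta=\omega_0-\omega,
$$

$$
p=-\frac{i\omega_0\lambda e^{i\phi_p}}{4},\quad b=-\frac{iF_re^{i\phi_r}}{2m\omega_0},\quad f_0=-\frac{iF_0e^{i\vartheta}}{2m\omega_0}.
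$$

We estimate $\mathrm{Re}f_0$. If the phase of the force is known, we choose the time origin so that $f_0$ is real.

The diffusion coefficient is $D=D_0+D_2|A|^2$, with $D_0=\gamma k_BT/(2m^2\omega_0^2)$. Noiseless nonlinear damping has $D_2=0$. A nonlinear bath at temperature $T$ has $D_2=\beta D_0/\Gamma$, its small noise-induced drift being absorbed in $\Gamma$. The detector delivers $A\,dt+\sqrt{S_x}\,dW'$, with an independent complex Wiener process $W'$.

We choose an operating amplitude $u$ and a sign $s=\pm1$, and define

$$
g=\beta u^2,\qquad k=K/\beta,\qquad \nu=\Gamma/g,\qquad D_u=D_0+D_2u^2 .
$$

The detuning is fixed at $\Delta=k\Gamma$. With $z=sA/u$ and time in units of $1/g$, Eq. (2) becomes

$$
dz=\big[-(1-ik)(\nu+|z|^2)z+P\bar z+B+i\delta z+sf\big]dt+\varepsilon\,\Sigma(z)\,dW. \tag{3}
$$

The scaled drives are $P=p/g$, $B=sb/(gu)$ and $f=f_0/(gu)$. The thermal, frequency and readout noise strengths are

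$$
\varepsilon=\frac{\sqrt{2\beta D_u}}{g},\qquad |\delta|\le\sigma=\frac{\sigma_f}{g},\qquad \mathcal N=\beta S_x. \tag{4}
$$

The factor $\Sigma=\sqrt{D/D_u}$ obeys $|\Sigma(z)-1|\le|z-1|$.

## III. Response function

A jump occurs at a saddle-node bifurcation. If $\mathbf n$ is the left null vector of the Jacobian there, the threshold moves according to $\mathbf n\cdot(s\,df+iz\,d\delta)=0$. The frequency noise therefore drops out at first order when $\mathbf n$ is parallel to $z$. At such a point the slope $\kappa$ of Ref. [3] diverges.

Such a point exists for every $k$ and $\nu$. We set

$$
P_*=3+\nu+ik(1+\nu),\qquad B_*=-2-2ik(1+\nu), \tag{5}
$$

and drive with $P=P_*$ and $B=B_*-\mu$, where $\mu$ is a small real offset. We write $z=1+X+iY$ and $V=Y-kX$. Substitution in Eq. (3) gives, exactly,

$$
dX=\big[-aX^2-\mu+s\,\mathrm{Re}f+R\big]dt+\varepsilon\Sigma\,dW_1, \tag{6}
$$

$$
dV=\big[-\Lambda V+Q\big]dt+\varepsilon\Sigma\,(dW_2-k\,dW_1). \tag{7}
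$$

Here $a=3(1+k^2)$, $\Lambda=4+2\nu$ and

$$
R=-4kXV-V^2-(X^2+Y^2)(X+kY)-\delta\,Y. \tag{8}
$$

For $|z-1|\le1$, the remaining terms satisfy $Q=O(X^2+V^2+\sigma+|\mu|+|f|)$.

Equation (6) has no term linear in $X$ or $V$, and $\delta$ enters it only multiplied by the small quantity $Y$. For small negative $\mu$ it has a stable state and a saddle, which merge at $\mu=0$. The resonator then falls into the opposite phase state $z_*$, the only other steady state (Appendix B). This loss of the phase state opposed by the force is the mechanism of the second jump in Ref. [3].

Instead of sweeping through the bifurcation, we start at $z=1$ and hold $\mu=0$ for a time $M\ell$. We then release the resonator by switching to $\mu=1/(a\ell^2)$. The time scale $\ell$ is large and the ratio $M\ge0$ is fixed.

To find the delay of the jump, we first omit $R$ and set $\Sigma=1$. Appendix C bounds the resulting errors. Define

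$$
\tau=t/\ell,\qquad \chi(\tau)=a\ell\varepsilon W_1(\ell\tau),\qquad \varphi=a\ell^2s\,\mathrm{Re}f,
$$

and introduce an angle [16] through $a\ell X=\tan\theta+\chi$. Equation (6) becomes the ordinary differential equation

$$
\theta'=-(\sin\theta+\chi\cos\theta)^2+(\varphi-H)\cos^2\theta,\qquad\theta(0)=0, \tag{9}
$$

where $H=0$ for $\tau<M$ and $H=1$ afterwards. The jump is the time $\Theta(\chi,\varphi)$ at which $\theta=-\pi/2$. At that time $\theta'=-1$.

For $\chi=\varphi=0$ the solution is $\theta_0=-\max(0,\tau-M)$, so the unperturbed delay is $\Theta_0=M+\pi/2$. We put $\psi=\cos\theta_0$ and

$$
J_1=\int_0^{\Theta_0}\psi^2d\tau=M+\frac\pi4,\qquad J_2=\int_0^{\Theta_0}\psi^4d\tau=M+\frac{3\pi}{16}. \tag{10}
$$

Let $\|\chi\|$ be the supremum of $|\chi|$ on $[0,M+2]$. For any continuous path with $\chi(0)=0$ and small $\|\chi\|+|\varphi|$,

$$
\Theta(\chi,0)=\Theta_0+\int_0^{\Theta_0}\psi^2\,d\chi+O(\|\chi\|^2), \tag{11}
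$$

$$
\Theta(\chi,\varphi)-\Theta(\chi,0)=\varphi\,\big[J_1+O(\|\chi\|+|\varphi|)\big]. \tag{12}
$$

To prove these relations, note that the right-hand side of Eq. (9) is smooth in $\theta$, $\chi$ and $\varphi$. Gronwall's inequality therefore gives $\theta-\theta_0=O(\|\chi\|+|\varphi|)$. The $\theta$-derivative of the right-hand side vanishes along the unperturbed solution. For $\varphi=0$, Taylor's formula then gives

$$
\theta(\Theta_0)+\frac\pi2=-\int_0^{\Theta_0}\chi\sin2\theta_0\,d\tau+O(\|\chi\|^2).
$$

Since $\sin2\theta_0=(\psi^2)'$ and $\psi(\Theta_0)=0$, an integration by parts yields Eq. (11). The variational equation in $\varphi$ similarly gives $\partial_\varphi\Theta=J_1+O(\|\chi\|+|\varphi|)$, which integrates to Eq. (12).

The delay thus averages the force and the thermal noise with the same weight $\psi^2$. This weight is constant throughout the hold, as it must be in an optimal filter for a constant force.

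## IV. Results

### A. Response

Let $L=\ln(1/\varepsilon)$. A measurement consists of an even number $n$ of shots with alternating signs $s_j=(-1)^j$. Reversing $s$ reverses the reference force and leaves the pump unchanged. Each shot has three stages.

| Stage | Duration | $P$ | $B$ |
|---|---|---|---|
| Reset | $L^2$ | $0$ | $(1-ik)(1+\nu)$ |
| Hold | $M\ell$ | $P_*$ | $B_*$ |
| Release | $2\ell$ | $P_*$ | $B_*-1/(a\ell^2)$ |

No feedback is used. The total scaled time, including the resets, is $S=n[L^2+(M+2)\ell]$.

The detector acts as a comparator. From the start of the hold, it averages the noisy record of $z$ over consecutive windows of length

$$
t_b=(1+\mathcal N)L^3 .
$$

It reports the end $\hat t_j$ of the first window whose average lies farther than $d=|z_*-1|/2$ from $1$. If there is no such window, it reports the end of the shot. The force estimate is the alternating sum of these delays,

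$$
\hat f=\frac{1}{aJ_1\ell^3\,n}\sum_{j=1}^n s_j\,\hat t_j. \tag{13}
$$

**Theorem.** *Fix $k$, $M$, an upper bound $\nu_0$ on $\nu$, and a bound on the initial value of $|z|$. There are positive constants $C$, $\varepsilon_0$ and $r_0$, depending only on these, with the following property. Suppose that $\varepsilon\le\varepsilon_0$, $S\le\varepsilon^{-2}$ and*

$$
r\equiv\varepsilon L\ell^{3/2}+\sigma\ell+|f|\ell^2+t_b/\ell\le r_0. \tag{14}
$$

*Then the solution of Eq. (3) satisfies, for every frequency noise with $|\delta|\le\sigma$,*

$$
\big\langle(\hat f-\mathrm{Re}f)^2\big\rangle^{1/2}\le(1+Cr)\frac{\varepsilon}{\sqrt{E_MS}}+Cr|f|+C\Big(\frac{\sigma+\varepsilon L}{\ell}+\frac{t_b}{\ell^3}\Big), \tag{15}
$$

*where*

$$
E_M=\frac{(M+\pi/4)^2}{(M+2)(M+3\pi/16)}. \tag{16}
$$

The proof is given in Appendix C. The first term of Eq. (15) is the thermal error. Its efficiency $E_M$ tends to one, with $E_{10}\approx0.92$ and $E_{100}\approx0.99$. The second term bounds the departure from linear gain. The last term shows that frequency noise is suppressed by $1/\ell$ and the timing error of the readout by $1/\ell^3$.

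### B. Force detection

Let $t_m=S/g$ be the measurement time in physical units, and let the phase of the force be known. For any drives, any feedback and any detector, the worst-case error over $|F_0|\le F_m$ obeys (Appendix A)

$$
\sup_{|F_0|\le F_m}\big\langle(\hat F-F_0)^2\big\rangle\ge\Big[\frac{t_m}{4\gamma k_BT}+\frac{\pi^2}{F_m^2}\Big]^{-1}. \tag{17}
$$

For large $F_m$ this is the thermomechanical limit $4\gamma k_BT/t_m$.

To compare with it, we choose $\ell=\varepsilon^{-3/5}$ and consider the regime

$$
\sigma=O(\varepsilon),\qquad f=O(\varepsilon^{3/2}),\qquad \mathcal N=O(1),\qquad S\propto1/\varepsilon. \tag{18}
$$

Then $r=O(L\varepsilon^{1/10})$. The first term of Eq. (15) is of order $\varepsilon^{3/2}$, and all the others are $O(L\varepsilon^{8/5})$. In physical units, with $\hat F=2m\omega_0gu\hat f$,

$$
\big\langle(\hat F-F_0)^2\big\rangle\le\frac{4\gamma k_BT}{t_m}\,\frac{D_u}{D_0E_M}\,\big[1+O(L\varepsilon^{1/10})\big]. \tag{19}
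$$

Regime (18) is reached in two ways.

**Strong pump.** Let $D_2=0$. Fix the resonator, the temperature, $\sigma_f$, $S_x$, $F_m$ and $t_m$, all at arbitrary values, and increase $g$. By Eq. (4), $\varepsilon$ and $\sigma$ both scale as $1/g$, while $\mathcal N$ is constant. Also $f\propto g^{-3/2}$ and $S\propto g$. All conditions in (18) therefore hold, and

$$
\limsup_{g\to\infty}\ \sup_{|F_0|\le F_m}\big\langle(\hat F-F_0)^2\big\rangle\le\frac{1}{E_M}\,\frac{4\gamma k_BT}{t_m}. \tag{20}
$$

Since $M$ and $F_m$ are arbitrary, Eqs. (17) and (20) match, including the constant. The frequency noise may exceed the linewidth by any fixed factor. The thermal motion of the undriven resonator may itself be strongly nonlinear.

This also removes the other three limitations listed in Ref. [5]. The force frequency stays fixed. The linear range, set by $|f|\ell^2\ll1$, grows as $g^{3/10}$. The duration of a shot falls as $g^{-2/5}$ and is not limited by the ring-down time.

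**Weak noise.** Now let the nonlinear damping be thermal, so that $D_u/D_0=1+g/\Gamma$. Fix $g$ and lower the temperature, with the other quantities scaled as in (18). Equation (19) then exceeds the thermomechanical limit only by the factor $(1+g/\Gamma)/E_M$. A small $g/\Gamma$ and a large $M$ make this factor arbitrarily close to one.

In this second regime the three methods can be compared directly, at equal noise and equal measurement time.

| Method | Limiting noise | Scaled force error |
|---|---|---|
| Unpumped linear resonator | readout | $\nu\sqrt{\mathcal N/S}\sim\varepsilon^{1/2}$ |
| Frequency sweep, $\sigma_f/\kappa$ [3] | frequency | $\sim\varepsilon$ |
| Hold and release | thermal | $\varepsilon^{3/2}$, with the optimal constant |

## V. Discussion

The resolution $\sigma_f/\kappa$ was estimated in Ref. [3] as 110–160 aN for a levitated nanoparticle and 45–70 aN for a carbon nanotube. With the same masses, frequencies and quality factors, the thermomechanical limit for $t_m=1$ s is 0.02 aN for the particle at 300 K and 0.4 aN for the nanotube at 1 K. These numbers show the size of the gap between the two limits. We do not claim that these particular devices can close it, because Eq. (19) is asymptotic, converges slowly, and has constants that we have not optimized.

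Three assumptions delimit the result.

1. Equation (2) requires $\lambda=4g|P_*|/\omega_0\ll1$. The strong-pump limit is taken within the slow flow, and a real device can follow it only while $g|P_*|\ll\omega_0$.
2. The drives and the damping coefficients are taken to be stable and known. Their fluctuations are not covered by the theorem.
3. White frequency noise is excluded. However, the proof needs $|\delta|\le\sigma$ only outside an event whose probability is smaller than every power of $\varepsilon$. Equation (20) therefore extends to any fixed Gaussian frequency noise with continuous paths, by taking $\sigma$ of order $\varepsilon L$.

In summary, the loss of precision in hysteretic force sensing comes from where and how the bifurcation is crossed. At the operating point (5), the delays of the jumps alone carry asymptotically all the information about the force that the resonator receives.

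## Appendix A: Thermomechanical limit

This bound is standard; see Ref. [10] for a related form. Take $\delta\omega=0$, real $f_0$, and an initial state independent of $f_0$. The controls may be any non-anticipating functions of the trajectory and the record for which Eq. (2) is well posed.

By Girsanov's theorem [17], the derivative of the log-likelihood of the complete trajectory with respect to $f_0$ is $\int dW_1/\sqrt{2D}$. The Fisher information is therefore $\langle\int dt/2D\rangle\le t_m/2D_0$.

The van Trees inequality [18] states that the mean squared error, averaged over a smooth prior vanishing at its endpoints, is at least the reciprocal of the sum of the mean Fisher information and the Fisher information of the prior. The prior $f_m^{-1}\cos^2(\pi f_0/2f_m)$ on $[-f_m,f_m]$ has information $\pi^2/f_m^2$. With $F_0=2m\omega_0f_0$, this gives Eq. (17).

## Appendix B: Steady states

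The choice $\Delta=k\Gamma$ gives the flow a potential. Without noise and with $f=0$, Eq. (3) reads $\dot z=-(1-ik)\nabla U$, where $\nabla=2\partial_{\bar z}$ and

$$
U=\tfrac14|z|^4+\tfrac\nu2|z|^2-\tfrac12\mathrm{Re}(P'\bar z^2)-\mathrm{Re}(B'\bar z),\qquad (P',B')=\frac{(P,B)}{1-ik}. \tag{B1}
$$

Hence $\dot U=-|\nabla U|^2$. During the reset, $P'=0$ and $B'=1+\nu$. Then $U$ is convex, and its only critical point is a nondegenerate minimum at $z=1$.

At the operating point (5), expansion about $z=1$ gives, with $w=X+iY$,

$$
U(1+w)-U(1)=\frac{\Lambda V^2}{2(1+k^2)}+X|w|^2+\tfrac14|w|^4. \tag{B2}
$$

We now show that there is exactly one other critical point. Rotate the plane so that $P'$ is positive, and let $(z_1,z_2)$ and $(B_1,B_2)$ be the rotated components of $z$ and $B'$. With $I=|z|^2$ and $c_\pm=I+\nu\pm|P'|$, the critical points obey

$$
c_-z_1=B_1,\qquad c_+z_2=B_2 .
$$

Equation (5) implies $|P'|>1+\nu$. Before the rotation $P'$ is not a negative real number, because its imaginary part is $k\Lambda/(1+k^2)$ and it equals $3+\nu$ for $k=0$. The point $z=1$ therefore has $c_-\ne0$ and $z_1\neq0$, so $B_1\ne0$. The critical points thus correspond one to one to the roots of

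$$
\Phi(I)=B_1^2/c_-^2+B_2^2/c_+^2-I .
$$

At a root, the Hessian of $U$ has determinant $-c_-c_+\Phi'(I)$. By Eq. (B2) this vanishes at $z=1$, so $I=1$ is a double root. Since $\Phi$ is strictly convex for $0\le I<|P'|-\nu$, it has no other root there. For $I>|P'|-\nu$, it decreases from $+\infty$ to $-\infty$ and has one simple root, which defines $z_*$.

The component $z_1$ has opposite signs at $z_*$ and at $z=1$. By Eq. (B2), $z=1$ is not a local minimum, so $z_*$ is the unique global minimum of $U$.

## Appendix C: Error estimates

We prove the theorem. The constants $C$ and $c$ depend only on the quantities fixed in its statement, and they are uniform in $\nu\in[0,\nu_0]$ by compactness. Put

$$
h=\sigma+\varepsilon L+\ell^{-2},\qquad q=h\ell+t_b/\ell .
$$

Condition (14) gives $q\le Cr$, $\ln\ell\le L$ and $|f|\le h$. Also $\mu\le h$.

An event is called negligible if its probability is smaller than every power of $\varepsilon$. We use the exponential inequality [17]: a continuous martingale starting at zero exceeds $x$ in modulus, while its quadratic variation is at most $v$, with probability at most $2e^{-x^2/2v}$.

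**1. Noise.** Let $N=\varepsilon\int\Sigma\,dW$, stopped if $|z|$ reaches a large constant. Apply the exponential inequality to the $O(S^2)$ intervals with integer endpoints. Outside a negligible event,

$$
|N(t')-N(t)|\le\varepsilon L\sqrt{1+t'-t}\qquad\text{for all }t\le t'. \tag{C1}
$$

The same bound holds for $\varepsilon W$. The readout noise in one window has standard deviation at most $L^{-3/2}$ per quadrature, so we may also assume that it is below $d/4$ in every window.

Within a shot, let $\zeta(t)=\int_0^te^{-(t-t')}dN(t')$. Integration by parts and Eq. (C1) give $|\zeta|\le C\varepsilon L$. The variable $y=z-\zeta$ obeys

$$
\dot y=-(1-ik)\nabla U(y)+O(h). \tag{C2}
$$

During the release we use the potential of the hold and include $\mu$ in the error term. The cubic damping confines $y$ to a fixed disc, so the stopping level is never reached.

**2. Reset.** On this disc, the reset potential makes $U-U(1)$, $|\nabla U|^2$ and $|y-1|^2$ comparable. Equation (C2) therefore gives $\dot U\le-c\,[U-U(1)]+Ch^2$. After the time $L^2$ we have $|z-1|\le Ch$, whatever the previous state.

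**3. Stable coordinate.** Restart the clock and $N$ at the beginning of the hold. Fix a small constant $\rho$. Let $t_1$ be the first time at which $|X|$ or $|V|$ reaches $\rho$, or the end of the shot if that comes first. Let $\bar X$ and $\bar V$ be the running maxima of $|X|$ and $|V|$.

Integrating Eq. (7), and bounding its noise term as we bounded $\zeta$, gives $\bar V\le C(\bar X^2+\bar V^2+h)$. For small $\rho$ the term $\bar V^2$ can be absorbed. With Eq. (8), for $t\le t_1$,

$$
\bar V\le C(\bar X^2+h)<\rho,\qquad |R|\le C(\bar X^3+h\bar X+h^2). \tag{C3}
$$

**4. Passage through the bifurcation.** Put $\chi_N(\tau)=a\ell\,\mathrm{Re}N(\ell\tau)$, so that $\|\chi_N\|\le Cr$. Define $\theta\in(-\pi/2,\pi/2)$ by $a\ell X=\tan\theta+\chi_N$. By Eq. (6), $\theta$ satisfies Eq. (9) with the path $\chi_N$, the initial value $\theta(0)=O(h\ell)$, and the additional term

$$
e=a\ell^2R\cos^2\theta .
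$$

We claim that up to $t_1$,

$$
\theta<\pi/4,\qquad a\ell\bar X<3/\cos\theta. \tag{C4}
$$

Both inequalities hold initially. As long as they hold, Eq. (C3) gives

$$
|e|\le C(\bar X+h\ell). \tag{C5}
$$

We choose $\rho$, and then $r_0$, so small that $|e|\le1/10$. Then $\theta'\le-1/4$ whenever $\theta\le-\pi/4$, so $\theta$ decreases monotonically once it has reached $-\pi/4$. All earlier values of $|\tan\theta|$ are therefore at most the current value of $1/\cos\theta$. This gives $a\ell\bar X\le2/\cos\theta$, which improves the second inequality in (C4).

Since $|X|\le\rho$, we also have $\cos\theta\ge c/\ell$. Using $\theta$ as the integration variable below $-\pi/4$, we find

$$
\int\bar X\,d\tau\le\frac{C\ln\ell}{\ell},\qquad\int\bar X^2\,dt\le C. \tag{C6}
$$

Hence $\int|e|\,d\tau\le Cq$, and Gronwall's inequality gives $|\theta-\theta_0|\le Cr$. Because $\theta_0\le0$, this improves the first inequality in (C4). The claim follows by continuity.

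Since $\theta>-\pi/2$, the bound on $\theta-\theta_0$ forces $t_1\le(\Theta_0+Cr)\ell$, which is before the end of the shot. By Eqs. (C3) and (C4), the exit must occur at $X=-\rho$. There $\theta=-\pi/2+O(1/\ell)$.

**5. Delay.** By Eqs. (C3) and (C6), the martingale $\varepsilon\int(\Sigma-1)\,dW_1$ has quadratic variation at most $C\varepsilon^2$ up to $t_1$. Outside a further negligible event it stays below $\varepsilon L$. The path $\chi_N$ therefore differs by at most $Cq$ from the Brownian path $\chi$ of Sec. III.

A second use of Gronwall's inequality shows that $\theta$ lies within $Cq$ of the solution of Eq. (9). That solution has slope $-1+O(r)$ near $-\pi/2$. Thus

$$
t_1/\ell=\Theta(\chi,\varphi)+O(q). \tag{C7}
$$

**6. Registration.** Before $t_1$ we have $|z-1|\le C\rho$, which is below $d/4$ for small $\rho$. No window ending before $t_1$ can then trigger the comparator.

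At $t_1$, $X=-\rho$ and $V=O(\rho^2)$. Equation (B2) gives $U(y)\le U(1)-\rho^3/2$. The only critical point in this sublevel set is $z_*$ (Appendix B). By Eq. (C2), $U$ decreases at a rate bounded away from zero outside any fixed neighborhood of $z_*$ in this set, provided $h$ is small. Within a time $C$, the state therefore comes within $d/2$ of $z_*$, and it stays there until the shot ends.

The next complete window has an average at distance at least $2d-d/2-d/4>d$ from $1$. This window fits into the shot because $t_b\le r\ell$. Hence $0\le\hat t_j-t_1\le2t_b+C$, and Eq. (C7) also holds for $\hat t_j$.

**7. Statistics.** Let $\chi_j$ be the Brownian path of shot $j$. These paths are independent and identically distributed, with variance $a^2\varepsilon^2\ell^3$ per unit $\tau$. Define $G_j=\Theta(\chi_j,0)-\Theta_0$ if $\|\chi_j\|$ is below a small fixed constant, and $G_j=0$ otherwise. Insert Eqs. (C7) and (12) into Eq. (13) and use $\sum_js_j=0$. Outside a negligible event,

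$$
\hat f-\mathrm{Re}f=\frac{1}{aJ_1\ell^2n}\sum_js_jG_j+O\big(r|f|+q/\ell^2\big). \tag{C8}
$$

The $G_j$ are independent and identically distributed, so their alternating sum has mean exactly zero. This cancels the noise-induced shift of the delay to all orders.

By Eq. (11), $G_j-\int\psi^2d\chi_j=O(\|\chi_j\|^2)$, and this remains true when $\|\chi_j\|$ exceeds the cutoff. The standard deviation of $G_j$ is therefore at most $a\varepsilon\ell^{3/2}\sqrt{J_2}\,(1+Cr)$. The first term of Eq. (C8) has root mean square at most

$$
(1+Cr)\,\frac{\varepsilon\sqrt{J_2}}{J_1\sqrt{n\ell}} .
$$

Since $n\ell=S/(M+2+L^2/\ell)$, this is the first term of Eq. (15). The remainder in Eq. (C8) gives the other two terms. Finally, $|\hat f|$ and $|f|$ never exceed $C\ell^{-2}$, so the negligible events contribute less than $\varepsilon L/\ell$. This completes the proof. ∎
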